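# A short proof of the limit laws for random meets and joins under majorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisi, Cunden, Gramegna and Ligabò recently determined the limit laws of the meet and the join of independent uniform probability vectors, for majorisation and for UT-majorisation. We give short, self-contained proofs of all eight of their limit theorems. The main observation is that shrinking the simplex slightly makes the relevant rare events disjoint, so their intersections never have to be estimated. This shows that the sample minima of all subset sums are asymptotically independent, which gives three of the four fixed-dimensional limit laws at once. The same shrinking map gives a single inequality that implies all three high-dimensional Gumbel laws.

## 1. Introduction

### 1.1. The theorems

Let $n\ge2$ and $d=n-1$. Let $\Delta$ be the simplex of probability vectors in $\mathbb R^n$, with vertices $e_1,\dots,e_n$, and let $\Delta^\downarrow$ be its subset of nonincreasing vectors. Put
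$$x_I=\sum_{j\in I}x_j,\qquad \phi_k(x)=x_1+\dots+x_k,\qquad \phi_0=0 .$$
Write $x\preceq y$ if $\phi_k(x)\le\phi_k(y)$ for all $k$. This order is called *UT-majorisation* on $\Delta$ and *majorisation* on $\Delta^\downarrow$. Both posets are lattices with top element $e_1$. Their bottom elements are $e_n$ and $\bot=(1/n,\dots,1/n)$, respectively.

Let $X,X^1,X^2,\dots$ be independent and uniform on $\Delta$. The decreasing rearrangements $Y^i$ of the $X^i$ are independent and uniform on $\Delta^\downarrow$. Let $\Lambda^{\rm UT},V^{\rm UT}$ be the meet and join of $X^1,\dots,X^m$ in $\Delta$. Let $\Lambda,V$ be the meet and join of $Y^1,\dots,Y^m$ in $\Delta^\downarrow$.

Inequalities between vectors are coordinatewise, and $\Rightarrow$ denotes convergence in distribution. Define
$$C=\{z\in[0,\infty)^d:\ (0,z_1,\dots,z_d,0)\text{ is concave}\},\qquad P(s)=\{z\in C: z\not\ge s\}.$$

**Theorem A** ([1, Theorems 4.1, 4.2, 4.3, 4.5, 4.12]). *Fix $n$ and let $m\to\infty$.*

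**(a)** *Almost surely $\Lambda^{\rm UT}\to e_n$, $V^{\rm UT}\to e_1$, $\Lambda\to\bot$ and $V\to e_1$.*

**(b)** *Let $\xi_1,\dots,\xi_d\ge0$ be independent, with $\xi_k^k$ exponential of rate $\binom dk$. Then*
$$\big(m^{1/k}\phi_k(\Lambda^{\rm UT})\big)_{k=1}^d\Rightarrow(\xi_k)_{k=1}^d,\qquad
\big(m^{1/(n-k)}(1-\phi_k(V^{\rm UT}))\big)_{k=1}^d\Rightarrow(\xi_{n-k})_{k=1}^d .$$

**(c)** *Let $\eta_1,\dots,\eta_d\ge0$ be independent, with $\eta_k^{n-k}$ exponential of rate $\binom nk\binom{n-1}{k-1}$. Then*
$$\big(m^{1/(n-k)}(1-\phi_k(V))\big)_{k=1}^d\Rightarrow(\eta_k)_{k=1}^d .$$
*Moreover, with probability tending to one, $\phi_k(V)=\max_{i\le m}\phi_k(Y^i)$ for all $k$.*

**(d)** *We have $m^{1/d}(\phi_k(\Lambda)-k/n)_{k=1}^d\Rightarrow\zeta$, where $\zeta$ takes values in $C$, has the same law as $(\zeta_d,\dots,\zeta_1)$, and satisfies*
$$\mathbb P(\zeta\ge s)=\exp\big(-n!\,d!\,\operatorname{Vol}P(s)\big),\qquad s\in[0,\infty)^d .$$

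**Theorem B** ([1, Theorems 4.13, 4.15, 4.16]). *Let $n\to\infty$, and let $m=m_n\ge1$ be arbitrary.*

**(a)** *Let $(D,N)$ be any one of the three pairs*
$$(1-\Lambda^{\rm UT}_n,\ m),\qquad(1-V^{\rm UT}_1,\ m),\qquad(1-V_1,\ nm),$$
*where subscripts denote coordinates. Then $N^{1/d}D\to1$ almost surely. If $N\to\infty$, which is automatic for the third pair, then $n(1-N^{1/d}D)$ converges in distribution to the standard Gumbel law.*

**(b)** *We have $n\|\Lambda-\bot\|_\infty\to0$ almost surely if and only if $(\log m)/n\to\infty$.*

In Theorem B the samples for different $n$ may be coupled in any way.

### 1.2. Previous proofs and what is new

To my knowledge, the only previous proofs are those in [1]. There, A(b) is derived from Bolshev's recursion for uniform order statistics. Part A(c) has a separate four-step proof, with two applications of Bonferroni's inequalities and two different intersection estimates. For the majorisation join, the Gumbel law in B(a) is proved separately for $m\to\infty$ and for constant $m$, the latter by inclusion–exclusion of all orders. A subsequence argument then combines the two cases.

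We simplify this in three ways.

First, A(b) and A(c) both follow from the next theorem, whose proof needs no recursion, Bonferroni inequality or intersection estimate. For a nonempty proper subset $I$ of $\{1,\dots,n\}$, put
$$M_I=\min_{i\le m}X^i_I .$$

**Theorem C.** *Fix $n$ and let $m\to\infty$. The $2^n-2$ variables $mM_I^{|I|}$ converge jointly in distribution to independent exponential variables $E_I$ of rates $\binom d{|I|}$.*

This also shows that $\Lambda^{\rm UT}$ and $V^{\rm UT}$ are asymptotically independent, and it gives their joint limit with $V$.

Second, all of B(a) follows from one non-asymptotic estimate, Lemma 2, with no case distinction on $m$.

Third, we construct the limit $\zeta$ in A(d) as the infimum of a Poisson process on $C$. This removes the tightness argument, and it supplies the probabilistic representation asked for in [1, §7.1].

**Credit.** The shrinking identity (4) below is the classical argument for de Finetti's formula on spacings (see [5, Chapter I]), and [1] uses it to prove that formula. For $m=1$, the third case of B(a) is the classical Gumbel law for the largest spacing [4]; see [2, Chapter 7] for Poisson approximations for spacings. Poisson representations of extreme-value laws are standard [6, Chapter 5]. Three short steps follow [1] and are reproved here: the separation of scales in A(c), the scaling of volumes in A(d), and the estimates in B(b). We do not revisit the auxiliary formulas for $\operatorname{Vol}P(s)$ in [1], on which none of the eight theorems depends.

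## 2. Preliminaries

**Meets and joins.** The following facts are well known (see [3]). Partial sums identify $\Delta$ with the nondecreasing sequences $0=\phi_0\le\dots\le\phi_n=1$, and $\Delta^\downarrow$ with the concave ones among them. Pointwise infima and suprema preserve monotonicity, and infima preserve concavity. Hence
$$\phi_k(\Lambda^{\rm UT})=\min_i\phi_k(X^i),\quad \phi_k(V^{\rm UT})=\max_i\phi_k(X^i),\quad \phi_k(\Lambda)=\min_i\phi_k(Y^i). \tag{1}$$
Likewise, $(\phi_k(V))_k$ is the least concave nondecreasing sequence from $0$ to $1$ that lies above
$$h_k=\max_i\phi_k(Y^i).$$
So it equals $h$ whenever $h$ is concave. The sequence $\min(kh_1,1)$ is concave, increases from $0$ to $1$, and lies above $h$. Therefore we always have
$$V_1=h_1=\max_{i,j}X^i_j. \tag{2}$$

**Subset sums.** The vector $(\phi_k(X))_{k=1}^d$ is uniform on $\{0\le u_1\le\dots\le u_d\le1\}$, with density $d!$. This is the law of the order statistics of $d$ independent uniform points of $[0,1]$. The coordinates of $X$ are exchangeable, so for $|I|=q\in\{1,\dots,d\}$,
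$$\mathbb P(X_I<t)=\mathbb P\big(\mathrm{Bin}(d,t)\ge q\big)\sim\binom dq t^q\qquad(t\downarrow0). \tag{3}$$

**Shrinking.** For $A\subseteq\Delta$, write $\mathbb P(A)=\mathbb P(X\in A)$. Let $a\in[0,\infty)^n$ satisfy $\rho:=1-\sum_ja_j>0$. The map $T_a(x)=a+\rho x$ is a bijection from $\Delta$ onto $\{x\in\Delta:x\ge a\}$. It scales $d$-dimensional volume by $\rho^d$, so
$$\mathbb P(T_aA)=\rho^d\,\mathbb P(A)\qquad\text{for every Borel set }A\subseteq\Delta. \tag{4}$$

We also use the standard fact that nonnegative random vectors satisfy $W_m\Rightarrow W$ if $\mathbb P(W_m\ge s)\to\mathbb P(W\ge s)$ for all $s\ge0$.

## 3. Fixed dimension

In this section $I$ ranges over the nonempty proper subsets of $\{1,\dots,n\}$.

**Lemma 1.** *Let $0\le t_I\le\tau<1/n$ and $A_I=\{x\in\Delta:x_I<t_I\}$. Then*
$$(1-n\tau)^d\sum_I\mathbb P(A_I)\le\mathbb P\Big(\bigcup_IA_I\Big)\le\sum_I\mathbb P(A_I).$$

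*Proof.* The upper bound is the union bound. For the lower bound, let $B_I=T_aA_I$, where $a_j=0$ for $j\in I$ and $a_j=\tau$ for $j\notin I$. This map does not increase $x_I$, so $B_I\subseteq A_I$. Every $y\in B_I$ satisfies $\{j:y_j<\tau\}=I$, so the sets $B_I$ are pairwise disjoint. Finally, $\mathbb P(B_I)\ge(1-n\tau)^d\,\mathbb P(A_I)$ by (4). ∎

**Proof of Theorem C.** Fix numbers $s_I\ge0$. Take $t_I=(s_I/m)^{1/|I|}$ and $\tau=\max_It_I$, which tends to $0$. By (3), $m\,\mathbb P(A_I)\to\binom d{|I|}s_I$. Lemma 1 now gives
$$\mathbb P\big(mM_I^{|I|}\ge s_I\text{ for all }I\big)=\Big(1-\mathbb P\Big(\bigcup_IA_I\Big)\Big)^m\longrightarrow\prod_I\exp\Big(-\binom d{|I|}s_I\Big).\qquad∎$$

**Proof of A(a).** Almost surely $(X^i)$ is dense in $\Delta$ and $(Y^i)$ is dense in $\Delta^\downarrow$. The partial sums of a meet are squeezed between those of the bottom element and those of any point of the sample. Those of a join are squeezed in the same way against the top element. ∎

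**Proof of A(b).** By (1),
$$\phi_k(\Lambda^{\rm UT})=M_{\{1,\dots,k\}},\qquad 1-\phi_k(V^{\rm UT})=M_{\{k+1,\dots,n\}} .$$
Apply Theorem C. These $2d$ index sets are distinct, so the two limit vectors are also independent of each other. ∎

**Proof of A(c).** Put $r_k=1-h_k$. The sum of the $n-k$ smallest coordinates of $x$ is $\min_{|I|=n-k}x_I$. Hence, jointly for $1\le k\le d$, Theorem C gives
$$m\,r_k^{\,n-k}=\min_{|I|=n-k}mM_I^{|I|}\ \Rightarrow\ \min_{|I|=n-k}E_I. \tag{5}$$
The limits involve disjoint families of the $E_I$, so they are independent. Rates add under minima, so the $k$-th limit is exponential of rate $\binom nk\binom d{n-k}=\binom nk\binom{n-1}{k-1}$.

It remains to show that $h$ is concave with probability tending to one, since then $\phi_k(V)=h_k$ for all $k$. By (5), $m^{1/(n-k)}r_k$ has a limit law on $(0,\infty)$. The exponents $1/(n-k)$ increase strictly with $k$, and $r_0=1$. So $r_k/r_{k-1}\to0$ in probability for $1\le k\le d$. With probability tending to one, therefore,
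$$2r_k\le r_{k-1}\le r_{k-1}+r_{k+1}\qquad(1\le k\le d),$$
which says that $h$ is concave. ∎

**Proof of A(d).** The vector $Z=(\phi_k(Y^1)-k/n)_{k=1}^d$ has constant density $\kappa=n!\,d!$ on
$$K=\{z\in C:z_d\le1/n\}.$$
Here concavity expresses that $Y^1$ is nonincreasing, and $z_d\le1/n$ expresses that $Y^1_n\ge0$.

Fix $s\ge0$. If $z\in P(s)$, then $z_k<s_k$ for some $k$, and concavity gives $z_d\le(d/k)z_k\le d\max_js_j$. So $m^{-1/d}P(s)\subseteq K$ for large $m$. In particular $P(s)$ has finite volume, and for such $m$, by (1),
$$\mathbb P\big(m^{1/d}(\phi_k(\Lambda)-k/n)\ge s_k\text{ for all }k\big)=\Big(1-\frac{\kappa\operatorname{Vol}P(s)}m\Big)^m\longrightarrow e^{-\kappa\operatorname{Vol}P(s)} .$$

Let $\Pi$ be a Poisson process on $C$ of constant intensity $\kappa$. It is almost surely nonempty, because $C$ has infinite volume. Define $\zeta_k=\inf_{z\in\Pi}z_k$. Then $\zeta\ge s$ exactly when $\Pi$ misses $P(s)$, which has probability $e^{-\kappa\operatorname{Vol}P(s)}$. This proves the convergence and the formula for the limit.

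An infimum of concave sequences is concave, so $\zeta\in C$. Reversing the coordinates preserves $C$ and volume, so it preserves the laws of $\Pi$ and $\zeta$. ∎

## 4. Growing dimension

By (1) and (2), each pair in B(a) has the form
$$D=1-\max_{i\le m,\ j\in J}X^i_j,\qquad N=m|J|,$$
with $J=\{n\}$, $\{1\}$ or $\{1,\dots,n\}$. The next lemma says that these $N$ coordinates behave almost as if they were independent.

**Lemma 2.** *For all $n\ge2$, $m\ge1$, nonempty $J$, and $0<p<1$,*
$$\mathbb P(D^d\le p)\le Np\qquad\text{and}\qquad 0\le(1-p)^N-\mathbb P(D^d>p)\le2Np^2\log^2p .$$

*Proof.* By symmetry, take $J=\{1,\dots,r\}$. Define $u\in(0,1)$ by $(1-u)^d=p$, and put $v=u/(1-u)$. By (4), $\mathbb P(X_j\ge u)=p$, so the first inequality is a union bound.

Let $F_j=\mathbb P(X_1,\dots,X_j<u)$, with $F_0=1$. Then $\mathbb P(D^d>p)=F_r^m$. For $0\le j<r$, identity (4) with $a=ue_{j+1}$ gives
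$$F_j-F_{j+1}=\mathbb P(X_1,\dots,X_j<u,\ X_{j+1}\ge u)=p\,\mathbb P(X_1,\dots,X_j<v).$$
The last probability lies between $F_j$ and $F_j+j\delta$, where $\delta=\mathbb P(u\le X_1<v)$. Thus
$$0\le(1-p)F_j-F_{j+1}\le jp\delta .$$
By induction, $0\le(1-p)^r-F_r\le\binom r2p\delta$. Since $x\mapsto x^m$ is increasing and $m$-Lipschitz on $[0,1]$,
$$0\le(1-p)^N-F_r^m\le m\binom r2p\delta\le\tfrac12Ndp\delta. \tag{6}$$

The density $d(1-x)^{d-1}$ of $X_1$ is nonincreasing, and $v-u=(1-u)v^2$. Hence
$$\delta\le p\min(dv^2,1)\le4dpu^2 .$$
The last step uses $v\le2u$ when $u\le1/2$, and $4du^2\ge1$ otherwise. Finally, $p\le e^{-du}$ gives $du\le|\log p|$. So the right side of (6) is at most $2Np^2\log^2p$. ∎

**Proof of B(a).** Put $G_n=-\log(ND^d)$, so that $N^{1/d}D=e^{-G_n/d}$. For $x>0$, Lemma 2 gives
$$\mathbb P(G_n\ge x)\le e^{-x},\qquad \mathbb P(G_n<-x)\le\exp(-e^x)\le e^{-x}.$$
(The second event is empty if $e^x\ge N$.) By Borel–Cantelli, almost surely $|G_n|\le2\log n$ for all large $n$. Hence, almost surely,
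$$N^{1/d}D\to1\qquad\text{and}\qquad n\big(1-N^{1/d}D\big)=G_n+O\Big(\frac{\log^2n}n\Big).$$
If $N\to\infty$, fix $x\in\mathbb R$ and apply Lemma 2 with $p=e^{-x}/N$:
$$\mathbb P(G_n<x)=\Big(1-\frac{e^{-x}}N\Big)^N+O\Big(\frac{\log^2N}N\Big)\longrightarrow\exp(-e^{-x}).\qquad∎$$

The phase diagrams in [1, Corollaries 4.14 and 4.17] follow at once. Indeed, $\|x-e_j\|_\infty=\frac12\|x-e_j\|_1=1-x_j$ on $\Delta$. Also, for $c\in[0,\infty]$, we have $N^{-1/d}\to e^{-c}$ exactly when $(\log m)/n\to c$.

**Proof of B(b).** Put $\beta=n\|\Lambda-\bot\|_\infty$ and fix $0<\varepsilon<1$. By (1), $\Lambda_1=\min_iY^i_1$ and $\Lambda_n=\max_iY^i_n$.

If $\beta\le\varepsilon$, then $X^i\ge(1-\varepsilon)\bot$ for some $i$. So $\mathbb P(\beta\le\varepsilon)\le m\varepsilon^d$ by (4). If $\beta\to0$ almost surely, it follows that $m\varepsilon^d\ge1/2$ for large $n$. Thus $\liminf(\log m)/n\ge\log(1/\varepsilon)$ for every $\varepsilon$, which proves necessity.

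Conversely, all coordinates of $\Lambda$ lie in $[Y^i_n,Y^i_1]$ for each $i$. So $\beta\le\varepsilon$ as soon as one $X^i$ satisfies $|\phi_k(X^i)-k/n|\le\varepsilon/(2n)$ for all $k$. These conditions define a cube inside $\{0\le u_1\le\dots\le u_d\le1\}$, of probability
$$d!\,(\varepsilon/n)^d=\varepsilon^d\,n!/n^n\ge\varepsilon^de^{-n}.$$
Hence $\mathbb P(\beta>\varepsilon)\le\exp(-m\varepsilon^de^{-n})$. This is summable in $n$ when $(\log m)/n\to\infty$, and Borel–Cantelli completes the proof. ∎
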